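\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\sep}{sep}

\begin{document}

\title{Generalized Halton Sequences are not Quasi-Uniform,\\ but Nested Scramblings can be}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Halton sequences in two or more dimensions contain points that lie too close together for the sequences to be quasi-uniform. In applications, however, their digits are usually scrambled. We settle the question whether scrambling can remove this defect. For generalized Halton sequences the answer is negative, whatever digit permutations are chosen, and it stays negative as long as a single coordinate is scrambled with a bounded number of states. For nested scramblings the answer is positive: in all pairwise coprime bases we construct one for which all segments of the sequence, in all coordinate projections, have uniformly bounded mesh ratio. Both proofs translate small distances into congruences for differences of indices.
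\end{abstract}

\section{Introduction}

Let $\|\cdot\|_\infty$ be the maximum norm on $\R^d$. For a family $\mathcal P=(\bm x_0,\dots,\bm x_{N-1})$ of $N\ge2$ points in $[0,1]^d$ put
$$\cov(\mathcal P):=\max_{\bm x\in[0,1]^d}\min_n\|\bm x-\bm x_n\|_\infty,\qquad \sep(\mathcal P):=\min_{n\ne l}\|\bm x_n-\bm x_l\|_\infty .$$
The \emph{mesh ratio} of $\mathcal P$ is $2\cov(\mathcal P)/\sep(\mathcal P)$. A sequence is \emph{quasi-uniform} if the mesh ratios of its initial segments are bounded.

This notion comes from scattered data approximation, where the covering radius controls the error of kernel interpolation and the separation controls its stability, see e.g.\ \cite{Wen}. Quasi-uniform sequences can be obtained by greedy packing \cite{PZ} or as Kronecker sequences of badly approximable vectors \cite{DGLPS}.

Low discrepancy does not imply quasi-uniformity. Goda \cite{Goda} showed that the two-dimensional Sobol' sequence is not quasi-uniform, and Goda, Hofer and Suzuki \cite{GHS} proved the same for the Halton sequence in every dimension $d\ge2$ and all pairwise coprime bases. Suzuki \cite{Suz} investigated random scramblings of nets and of Halton sequences and found that full random scrambling can make the mesh ratio grow like a power of $N$. These results leave open whether a well-chosen scrambling makes a Halton sequence quasi-uniform and, if so, whether the digit permutations used in practice suffice.

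We answer both questions. To state the results we first recall the constructions.

\subsection{Generalized Halton sequences}

The most general form of scrambling that we consider is the nested one of Owen \cite{Owen}.

\medskip
\textit{Let $b\ge2$ and $D_b:=\{0,\dots,b-1\}$. A scrambling in base $b$ assigns a permutation $\pi_w$ of $D_b$ to every finite word $w$ over $D_b$, including the empty word. For $n=n_0+n_1b+\cdots\in\N_0$ with digits $n_i\in D_b$ set
$$\phi(n):=\sum_{i\ge0}\frac{\pi_{n_0\dots n_{i-1}}(n_i)}{b^{i+1}}.$$
Given pairwise coprime integers $b_1,\dots,b_d\ge2$ and a scrambling in each of these bases, with associated maps $\phi_1,\dots,\phi_d$, the scrambled Halton sequence consists of the points $\bm x_n:=(\phi_1(n),\dots,\phi_d(n))$, $n\ge0$.}
\medskip

Throughout we write $B:=b_1\cdots b_d$. If all permutations are the identity, we obtain the sequence of Halton \cite{Hal}. His proof of the discrepancy bound $O((\log N)^d/N)$ applies to all scramblings.

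If $\pi_w$ depends only on the length of $w$, one speaks of a \emph{generalized Halton sequence}. Much effort has gone into choosing these permutations, see e.g.\ \cite{Ata,BW,FL}. Our first result covers a wider class.

\medskip
\textit{A scrambling in base $b$ has bounded width if there are a finite set $S$ of states, a state $s_0\in S$, maps $\tau_i\colon S\times D_b\to S$ and permutations $\sigma_{i,s}$ of $D_b$, for $i\ge0$ and $s\in S$, such that
$$\pi_{n_0\dots n_{i-1}}=\sigma_{i,s_i},\qquad\text{where }s_{i+1}:=\tau_i(s_i,n_i).$$}

The dependence of $\tau_i$ and $\sigma_{i,s}$ on $i$ is arbitrary. Generalized Halton sequences need one state. By storing a carry in the state, one can in addition change the starting point as in \cite{WH}, or replace $n$ by $Ln$ for a positive integer $L$ coprime to $b$.

\begin{thm}\label{thm:neg}
Let $d\ge2$ and let $(\bm x_n)_{n\ge0}$ be a scrambled Halton sequence in which at least one of the $d$ scramblings has bounded width. Then
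$$\liminf_{N\to\infty}N^{1/d}\sep(\bm x_0,\dots,\bm x_{N-1})=0,$$
and the sequence is not quasi-uniform. In particular, no generalized Halton sequence in dimension $d\ge2$ is quasi-uniform.
\end{thm}

The case of identity permutations is the result on Halton sequences in \cite{GHS}.

\subsection{Nested shifts}

By Theorem \ref{thm:neg}, a quasi-uniform example in dimension $d\ge 2$ needs unboundedly many states in every coordinate. The individual permutations may nevertheless be very simple.

\medskip
\textit{A scrambling in base $b$ is a nested shift if each $\pi_w$ has the form $a\mapsto a+c_w \bmod b$ with $c_w\in D_b$.}
\medskip

\begin{thm}\label{thm:pos}
Let $d\ge1$ and let $b_1,\dots,b_d\ge2$ be pairwise coprime. There are nested shifts in these bases and a constant $c>0$ such that, for every nonempty $J\subseteq\{1,\dots,d\}$ and all distinct $n,l\in\N_0$,
\begin{equation}\label{eq:main}
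\max_{j\in J}|\phi_j(n)-\phi_j(l)|\ge\frac{c}{|n-l|^{1/|J|}}.
\end{equation}
Consequently, any $N\ge2$ consecutive points of any coordinate projection of the scrambled Halton sequence have mesh ratio at most $2B/c$. In particular, the sequence is quasi-uniform.
\end{thm}

The construction is deterministic and the constant $c$ is explicit.

\medskip
Section \ref{sec:proofs} begins with Proposition \ref{prop}, which relates close pairs of points to congruences and is used for both theorems. For Theorem \ref{thm:neg} we show by an entropy argument that these congruences have small solutions. For Theorem \ref{thm:pos} we show that their right-hand sides can be prescribed so as to exclude small solutions. Section \ref{sec:disc} describes a limitation shared by all scramblings and lists some remaining questions.

\section{Proofs}\label{sec:proofs}

Fix a scrambling in base $b$ and call $\pi_{n_0\dots n_{i-1}}(n_i)$ the output digit of $n$ at position $i$. The first $k$ output digits determine $n \bmod b^k$ and are determined by it. Hence there is a bijection
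$$\rho_k\colon\{0,\dots,b^k-1\}\to\Z/b^k\Z$$
such that $n\equiv\rho_k(a)\pmod{b^k}$ exactly when the first $k$ output digits of $n$ are the digits of $a/b^k$. In this case
\begin{equation}\label{eq:cell}
\phi(n)\in\Big[\frac a{b^k},\frac{a+1}{b^k}\Big].
\end{equation}
These bijections satisfy
\begin{equation}\label{eq:comp}
\rho_{k+1}(a)\equiv\rho_k(\lfloor a/b\rfloor)\pmod{b^k}.
\end{equation}
Conversely, every family of bijections with \eqref{eq:comp} comes from a scrambling: put $\pi_{n_0\dots n_{k-1}}(n_k):=e$ if $n_0+\dots+n_kb^k\equiv\rho_{k+1}(ba+e)\pmod{b^{k+1}}$ with $e\in D_b$.

We call the elements of
$$\Delta_k:=\{\rho_k(a)-\rho_k(a-1):1\le a<b^k\}\subseteq\Z/b^k\Z$$
the \emph{jumps} of order $k$.

\begin{prop}\label{prop}
For every scrambling in base $b$ and every $k\ge1$ the following hold.
\begin{enumerate}
\item[(a)] If $|\phi(n)-\phi(l)|<b^{-k}$, then $n-l \bmod b^k$ lies in $\{0\}\cup\Delta_k\cup(-\Delta_k)$.
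\item[(b)] If $b^k\mid n-l$, then $|\phi(n)-\phi(l)|\le b^{-k}$.
\item[(c)] If $h\in\Z$ and $h \bmod b^k$ lies in $\Delta_k$, then there are $0\le n,l<|h|+b^k$ with $n-l=h$ and $|\phi(n)-\phi(l)|\le2b^{-k}$.
\end{enumerate}
Moreover, any family $\mathcal P$ of $N$ consecutive points of a scrambled Halton sequence satisfies
\begin{equation}\label{eq:cov}
\tfrac12N^{-1/d}\le\cov(\mathcal P)\le BN^{-1/d}.
\end{equation}
\end{prop}

\begin{proof}
Two of the intervals in \eqref{eq:cell} that are neither equal nor adjacent have distance at least $b^{-k}$. This gives (a), and (b) is immediate from \eqref{eq:cell}.

For (c) let $h\equiv\rho_k(a)-\rho_k(a-1)\pmod{b^k}$. Let $l$ be the least integer with $l\ge\max(0,-h)$ and $l\equiv\rho_k(a-1)\pmod{b^k}$, and set $n:=l+h$. Both indices lie in the stated range, and $\phi(l),\phi(n)$ lie in adjacent intervals.

The lower bound in \eqref{eq:cov} follows by comparing volumes. For the upper bound let $k_j\ge0$ be maximal with $b_j^{k_j}\le N^{1/d}$. Any $N$ consecutive integers meet all residue classes modulo $\prod_jb_j^{k_j}$. By the Chinese Remainder Theorem and \eqref{eq:cell}, $\mathcal P$ meets every box $\prod_j[a_jb_j^{-k_j},(a_j+1)b_j^{-k_j}]$ with $0\le a_j<b_j^{k_j}$. The sides of these boxes have length at most $BN^{-1/d}$.
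\end{proof}

By \eqref{eq:cov}, a scrambled Halton sequence is quasi-uniform if and only if $N^{1/d}\sep(\bm x_0,\dots,\bm x_{N-1})$ is bounded away from zero.

\subsection{Application to scramblings of bounded width}

In this subsection $d\ge2$ and $b:=b_1$. For $j\in\{2,\dots,d\}$ let $\gamma_j:=\log b/\log b_j$, which is irrational because the bases are coprime. Put
$$Q(k):=\prod_{j=2}^db_j^{\lfloor k\gamma_j\rfloor}\le b^{(d-1)k}.$$
Two points whose indices differ by a multiple of $Q(k)$ are within $Bb^{-k}$ of each other in the coordinates $2,\dots,d$. We therefore look for a small multiple of $Q(k)$ that is a jump of order $k$ in the first coordinate.

For unscrambled Halton sequences, differences of indices built from balanced powers of the bases were used in \cite{HK}. There the exponents are chosen by means of multiplicative orders and recurrence on a torus, so that no linear independence of the numbers $1/\log b_j$ is required. Lemmas \ref{lem:group} and \ref{lem:Q} below extend this technique from the residue $1$ to all residues sufficiently close to $1$ in the $b$-adic sense. We write $v_p$ for the $p$-adic valuation. The first lemma is standard.

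\begin{lemma}\label{lem:group}
Let $G\ge2$ be coprime to $b$. There is $r_0\ge1$ such that, for all $r\ge r_0$, every integer $y\equiv1\pmod{b^{r_0}}$ is congruent modulo $b^r$ to a power of $G$.
\end{lemma}

\begin{proof}
Take a power $g>1$ of $G$ with $g\equiv1\pmod{b^2}$. For every prime $p\mid b$ and every $e\ge1$ we have $v_p(g^e-1)=v_p(g-1)+v_p(e)$. This includes $p=2$, since then $4\mid g-1$. For large $r_0$ we can thus choose $e$ such that $v_p(g^e-1)=r_0v_p(b)$ for all $p\mid b$. By the same formula, $g^e$ has order $b^{r-r_0}$ modulo $b^r$. This is the number of residues that are congruent to $1$ modulo $b^{r_0}$.
\end{proof}

\begin{lemma}\label{lem:Q}
\begin{enumerate}
\item[(a)] For all $r\ge1$ and $y\in\Z$, the set $\{k\ge0:Q(k)\equiv y\pmod{b^r}\}$ has a natural density $\mu_r(y)$. There is $r_0\ge1$ such that $\mu_r(y)=\mu_r(y')$ whenever $r\ge r_0$ and $y\equiv y'\pmod{b^{r_0}}$.
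\item[(b)] The sequence $(Q(k)\bmod b^r)_{k\ge0}$ contains at most $b^rn^{d-1}$ different blocks of length $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $V\subseteq\R^d$ consist of the vectors that satisfy every integer linear relation satisfied by $(1,\gamma_2,\dots,\gamma_d)$. This is a rational subspace containing a vector with positive entries. It therefore contains a vector $(m_1,\dots,m_d)$ of positive integers. Put
$$\bm\gamma:=(\gamma_2,\dots,\gamma_d),\qquad\bm m:=(m_2,\dots,m_d),\qquad G:=\prod_{j=2}^db_j^{m_j}.$$

Fix $r$ and let $M$ be the order of the group $(\Z/b^r\Z)^\times$. Divide the torus $\R^{d-1}/M\Z^{d-1}$ into half-open unit cubes with integer vertices. Then $Q(k)\bmod b^r$ depends only on the cube that contains $k\bm\gamma$. The points $k\bm\gamma$ are equidistributed with respect to the Haar measure of the closed subgroup $\Gamma$ that they generate. Since each $\gamma_j$ is irrational, $\Gamma$ projects onto each coordinate circle. Hence the boundaries of the cubes have Haar measure zero, and the densities $\mu_r(y)$ exist.

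Next we show that $\bm m\in\Gamma$. A character $\bm x\mapsto\exp(2\pi i\,\bm a\cdot\bm x/M)$, $\bm a\in\Z^{d-1}$, is trivial on $\Gamma$ exactly when $\bm a\cdot\bm\gamma=Mz$ for some $z\in\Z$. The definition of $V$ then gives $\bm a\cdot\bm m=Mzm_1$, so the character is trivial at $\bm m$. By duality, $\bm m\in\Gamma$.

Translation by $\bm m$ thus preserves the Haar measure, and it multiplies the residue attached to each cube by $G$. It follows that $\mu_r(Gy)=\mu_r(y)$. As $G$ does not depend on $r$, Lemma \ref{lem:group} gives the claim for $y$ coprime to $b$. For all other $y$ both densities are zero.

(b) The block starting at $k$ is determined by $Q(k)\bmod b^r$ and the integers
$$\lfloor(k+t)\gamma_j\rfloor-\lfloor k\gamma_j\rfloor=\lfloor\{k\gamma_j\}+t\gamma_j\rfloor,\qquad1\le t<n,\quad2\le j\le d.$$
As a function of $\{k\gamma_j\}\in[0,1)$, each of these integers changes its value at most once. So there are at most $n$ possibilities for each $j$.
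\end{proof}

The main difficulty is that the permutations near position $k$ may have been chosen with knowledge of $Q(k)$. The next lemma shows that they cannot keep track of all its digits. We use the Shannon entropy $H$ and the mutual information $I$, see \cite{CT}. The proof combines the classical fact that conditioning on a process of entropy zero does not lower an entropy rate (Pinsker's formula) with a pigeonhole step of the kind used in Tao's entropy decrement argument \cite{Tao}.

\begin{lemma}\label{lem:entropy}
Let $(\omega_k)_{k\ge0}$ be any sequence over a finite alphabet and let $u\ge1$. There are $r>u$, a word $W$ of length $r$ and an integer $y$ coprime to $b$ with the following property. For every $y'\equiv y\pmod{b^{r-u}}$ there are infinitely many $k$ with
$$(\omega_{k-r},\dots,\omega_{k-1})=W\qquad\text{and}\qquad Q(k)\equiv y'\pmod{b^r}.$$
\end{lemma}

\begin{proof}
By a diagonal argument, choose $K_1<K_2<\cdots$ such that, for every $r$, the frequency of every finite block among the first $K_\nu$ terms of $(\omega_k,Q(k)\bmod b^r)_{k\ge0}$ converges as $\nu\to\infty$. The limits are consistent and invariant under the shift. By Kolmogorov's extension theorem they define a stationary process $(X_k,Y_k)_{k\in\Z}$, where $X_k$ is a letter and $Y_k$ is a unit in $\Z_b:=\varprojlim\Z/b^r\Z$. Every block of positive probability occurs infinitely often in the original sequence.

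Write $Y_k^{(r)}:=Y_k\bmod b^r$, $Y^{(r)}:=Y_0^{(r)}$ and $W_R:=(X_{-R},\dots,X_{-1})$. The limit $\eta:=\lim_{R\to\infty}H(W_R)/R$ exists by subadditivity. Stationarity and Lemma \ref{lem:Q}(b) give, for all $n,R\ge1$,
\begin{align*}
H(X_0,\dots,X_{nR-1})
&\le H\big(Y_1^{(R)},\dots,Y_{nR}^{(R)}\big)+\sum_{t=1}^nH\big(X_{(t-1)R},\dots,X_{tR-1}\mid Y_{tR}^{(R)}\big)\\
&\le\log\big(b^R(nR)^{d-1}\big)+nH\big(W_R\mid Y^{(R)}\big).
\end{align*}
Dividing by $n$ and letting $n\to\infty$, we get $H(W_R\mid Y^{(R)})\ge R\eta$. Hence
\begin{equation}\label{eq:info}
I\big(W_R;Y^{(R)}\big)\le H(W_R)-R\eta=o(R)\qquad(R\to\infty).
\end{equation}

Let $r_0$ be as in Lemma \ref{lem:Q}(a) and take $R=r_0+Lu$. By the chain rule,
$$\sum_{t=1}^LI\big(W_R;Y^{(r_0+tu)}\mid Y^{(r_0+(t-1)u)}\big)\le I\big(W_R;Y^{(R)}\big).$$
By \eqref{eq:info} the right-hand side is $o(L)$. For large $L$ there is therefore an $r$ with $r_0+u\le r\le R$ and
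$$I\big(W_R;Y^{(r)}\mid Y^{(r-u)}\big)<\log\frac{b^u}{b^u-1}.$$
Given $Y^{(r-u)}$, its $b^u$ lifts modulo $b^r$ are equally likely by Lemma \ref{lem:Q}(a). Thus $H(Y^{(r)}\mid Y^{(r-u)})=\log b^u$, and
$$H\big(Y^{(r)}\mid Y^{(r-u)},W_R\big)>\log(b^u-1).$$
Consequently, there is a value of $(Y^{(r-u)},W_R)$ of positive probability, conditionally on which all $b^u$ lifts have positive probability. Let $y$ represent its first component and let $W$ consist of the last $r$ letters of its second component.
\end{proof}

\begin{lemma}\label{lem:small}
Let $r>u\ge1$, let $y$ be coprime to $b$ and let $\lambda$ be an integer not divisible by $b$. There are integers $y'\equiv y\pmod{b^{r-u}}$ and $q$ with
$$qy'\equiv\lambda\pmod{b^r},\qquad0<|q|\le2^{-u}b^r.$$
\end{lemma}

\begin{proof}
Let a bar denote inversion modulo $b^r$. As $y'$ runs through the residues congruent to $y$ modulo $b^{r-u}$, its inverse runs through $\bar y+zb^{r-u}$, $0\le z<b^u$. So the numbers $\lambda\overline{y'}/b^r$ fill a coset of the subgroup of $\R/\Z$ generated by $\lambda/b^u$. Some prime $p$ satisfies $v_p(\lambda)<v_p(b)$. The order of this subgroup is therefore at least $p^{uv_p(b)-v_p(\lambda)}\ge2^u$, and some element of the coset lies within $2^{-u}$ of zero. Write it as $q/b^r$ with $|q|\le2^{-u}b^r$. Then $qy'\equiv\lambda\pmod{b^r}$, and $q\ne0$ because $b\nmid\lambda$.
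\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
We may assume that the scrambling in base $b=b_1$ has bounded width. Let $s_i^*$ be its state after reading $i$ zeros, and set
$$\omega_i:=\big(s_i^*,\tau_i,(\sigma_{i,s})_{s\in S}\big).$$
This is a sequence over a finite alphabet. Fix $u\ge1$ and take $r$, $W$ and $y$ from Lemma \ref{lem:entropy}.

Let $k\ge r$ satisfy $(\omega_{k-r},\dots,\omega_{k-1})=W$. Consider the two integers in $[0,b^k)$ that are divisible by $b^{k-r}$ and whose output digits at the positions $k-r,\dots,k-1$ are
$$(0,b-1,\dots,b-1)\qquad\text{and}\qquad(1,0,\dots,0),$$
respectively. Their first $k-r$ output digits agree, so they represent $\rho_k(a-1)$ and $\rho_k(a)$ for some $a$. Subtracting the first from the second gives a jump
$$b^{k-r}\lambda\in\Delta_k .$$
The digits of both integers at the positions $k-r,\dots,k-1$ can be computed one after another from the prescribed outputs, the state $s_{k-r}^*$ and the maps $\tau_i,\sigma_{i,s}$ with $k-r\le i<k$. Hence the integer $\lambda$ depends only on $W$ and not on $k$. Since the two digits at position $k-r$ differ, $b\nmid\lambda$.

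Choose $y'$ and $q$ according to Lemma \ref{lem:small}. By Lemma \ref{lem:entropy} there are infinitely many $k$ as above with $Q(k)\equiv y'\pmod{b^r}$. For these, the integer
$$h:=b^{k-r}qQ(k)$$
satisfies
$$h\equiv b^{k-r}\lambda\pmod{b^k}\qquad\text{and}\qquad0<|h|\le2^{-u}b^{dk}.$$
Let $N:=|h|+b^k$. Proposition \ref{prop}(c) yields $0\le n,l<N$ with $n-l=h$ and $|\phi_1(n)-\phi_1(l)|\le2b^{-k}$. For $j\ge2$, Proposition \ref{prop}(b) gives
$$|\phi_j(n)-\phi_j(l)|\le b_j^{-\lfloor k\gamma_j\rfloor}\le b_jb^{-k}.$$
Thus $\|\bm x_n-\bm x_l\|_\infty\le Bb^{-k}$. As $d\ge2$, we have $N\le2^{1-u}b^{dk}$ for large $k$. Hence
$$N^{1/d}\sep(\bm x_0,\dots,\bm x_{N-1})\le B\,2^{(1-u)/d}$$
for infinitely many $N$. Since $u$ is arbitrary, the lower limit is zero. By \eqref{eq:cov} the mesh ratios are unbounded.
\end{proof}

\subsection{Application to nested shifts}

With nested shifts, the jumps can be prescribed almost freely.

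\begin{lemma}\label{lem:prescribe}
Let $b\ge2$ and let $\delta_0,\delta_1,\dots\in\Z_b$ satisfy $\delta_i\equiv b^i\pmod{b^{i+1}}$. There is a nested shift in base $b$ with
$$\Delta_k=\{\delta_i\bmod b^k:0\le i<k\}\qquad\text{for all }k\ge1.$$
\end{lemma}

\begin{proof}
For $t\ge1$ let $v(t)$ be the largest $v$ with $b^v\mid t$. Define
\begin{equation}\label{eq:rho}
\rho_k(a):=\sum_{t=1}^a\delta_{k-1-v(t)}\bmod b^k,\qquad0\le a<b^k.
\end{equation}
In the sum for $\rho_{k+1}(a)$, a term with $b\nmid t$ equals $\delta_k\equiv b^k\pmod{b^{k+1}}$, and a term with $t=bt'$ equals $\delta_{k-1-v(t')}$. This proves \eqref{eq:comp}, and also
$$\rho_{k+1}(ba+e)\equiv\rho_{k+1}(ba)+eb^k\pmod{b^{k+1}},\qquad e\in D_b.$$
So $\rho_{k+1}(ba),\dots,\rho_{k+1}(ba+b-1)$ are the $b$ lifts of $\rho_k(a)$ in cyclic order. By induction all $\rho_k$ are bijections, and the associated scrambling is a nested shift. Finally, $\rho_k(a)-\rho_k(a-1)\equiv\delta_{k-1-v(a)}\pmod{b^k}$, and $v(a)$ takes the values $0,\dots,k-1$.
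\end{proof}

We shall choose the digits of the $\delta_i$ in stages. At each stage, the new digits move a fraction associated with the jump close to a fixed target, and no nontrivial signed sum of the targets is an integer. Jumps with too few free digits give fractions with small denominators and are treated separately. Below, $\|\cdot\|$ is the distance to the nearest integer.

\begin{proof}[Proof of Theorem \ref{thm:pos}]
We first fix the parameters. Let $A:=B+1$, so that $A>2^d$ and $\gcd(A,B)=1$. Put $R_0:=0$ and let $R_{\nu+1}$ be the least integer with
\begin{equation}\label{eq:R}
2^{R_{\nu+1}}\ge2dAB^{R_\nu},\qquad0\le\nu\le d.
\end{equation}
Then $R_0<\dots<R_{d+1}$. Set $u:=R_{d+1}$, $T:=B^u$ and
$$k_j(m):=\lfloor m\log_{b_j}T\rfloor,\qquad m\ge0.$$
Since $T\ge b_j^u$, we have $k_j(m)-k_j(m-1)\ge u$ for $m\ge1$.

Let $J_1,J_2,\dots$ run through all nonempty subsets of $\{1,\dots,d\}$ with period $P:=2^d-1$, and put
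$$M_m:=\prod_{j\in J_m}b_j^{k_j(m)}\ge T^{m|J_m|}/B.$$
For $j\in J_m$ let $w_{j,m}$ be an inverse of $M_m/b_j^{k_j(m)}$ modulo $b_j^{k_j(m)}$. By the Chinese Remainder Theorem, every integer $h$ satisfies
\begin{equation}\label{eq:crt}
\frac h{M_m}\equiv\sum_{j\in J_m}\frac{hw_{j,m}}{b_j^{k_j(m)}}\pmod1.
\end{equation}

Next we construct $\delta_{j,i}\in\Z_{b_j}$ with $\delta_{j,i}\equiv b_j^i\pmod{b_j^{i+1}}$. At stage $m\ge1$ we fix $\delta_{j,i}$ modulo $b_j^{k_j(m)}$ for all $j$ and all $i<k_j(m)$. At the start of this stage, $\delta_{j,i}$ is prescribed only modulo $b_j^e$, where $e:=\max(k_j(m-1),i+1)$. If $j\notin J_m$, we extend it by zero digits. If $j\in J_m$, then
$$\theta_{j,i,m}:=\frac{\delta_{j,i}w_{j,m}}{b_j^{k_j(m)}}\in\R/\Z$$
runs through a coset of the subgroup of order $b_j^{k_j(m)-e}$ as the extension varies. Since $k_j(m)-e\ge\min(u,k_j(m)-i-1)$, some extension satisfies
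\begin{equation}\label{eq:target}
\Big\|\theta_{j,i,m}-\frac{2^{j-1}}A\Big\|\le2^{-\min(u,\,k_j(m)-i-1)},
\end{equation}
and we take the least one. After all stages, let $\phi_j$ belong to the nested shift that Lemma \ref{lem:prescribe} associates with $(\delta_{j,i})_{i\ge0}$.

Let $\kappa:=1/(2AB^{u+1})$. We claim that, for all $m\ge1$ and $n\ne l$,
\begin{equation}\label{eq:claim}
\max_{j\in J_m}|\phi_j(n)-\phi_j(l)|<T^{-m}\quad\Longrightarrow\quad|n-l|\ge\kappa T^{m|J_m|}.
\end{equation}
Assume the left-hand side and put $h:=n-l$. As $T^{-m}\le b_j^{-k_j(m)}$, Proposition \ref{prop}(a) shows that, for each $j\in J_m$, either $b_j^{k_j(m)}\mid h$ or
$$h\equiv\varepsilon_j\delta_{j,i_j}\pmod{b_j^{k_j(m)}}$$
with $\varepsilon_j\in\{-1,1\}$ and $0\le i_j<k_j(m)$. Let $J'$ be the set of indices of the second kind, and put $r_j:=k_j(m)-i_j$ for $j\in J'$. By \eqref{eq:crt},
\begin{equation}\label{eq:sum}
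\frac h{M_m}\equiv\sum_{j\in J'}\varepsilon_j\theta_{j,i_j,m}\pmod1.
\end{equation}
One of the $d+1$ intervals $(R_\nu,R_{\nu+1}]$, $0\le\nu\le d$, contains none of the $r_j$. Fix such a $\nu$ and let $J'':=\{j\in J':r_j>R_{\nu+1}\}$. For $j\in J'\setminus J''$ we have $r_j\le R_\nu$ and $b_j^{i_j}\mid\delta_{j,i_j}$, so $\theta_{j,i_j,m}$ is an integer multiple of $B^{-R_\nu}$. There are two cases.
\begin{enumerate}
\item If $J''$ is empty, then $h/M_m$ is a nonzero integer multiple of $B^{-R_\nu}$ by \eqref{eq:sum}. Hence $|h|/M_m\ge B^{-R_\nu}$.
\item Otherwise, $s:=\sum_{j\in J''}\varepsilon_j2^{j-1}$ satisfies $0<|s|<2^d<A$. Since $A$ and $B$ are coprime, $s/A$ has distance at least $1/(AB^{R_\nu})$ from $B^{-R_\nu}\Z$. For $j\in J''$ and $i=i_j$, the right-hand side of \eqref{eq:target} is at most $2^{-R_{\nu+1}}$. By \eqref{eq:sum} and \eqref{eq:R},
$$\frac{|h|}{M_m}\ge\Big\|\frac h{M_m}\Big\|\ge\frac1{AB^{R_\nu}}-\frac d{2^{R_{\nu+1}}}\ge\frac1{2AB^{R_\nu}}.$$
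\end{enumerate}
In both cases $|h|\ge M_m/(2AB^u)\ge\kappa T^{m|J_m|}$, which proves \eqref{eq:claim}.

Now let $J$ and $n\ne l$ be given. Let $m\ge1$ be minimal with $J_m=J$ and $\kappa T^{m|J|}>|n-l|$. Then
$$T^{m-P}\le(|n-l|/\kappa)^{1/|J|}.$$
For $m>P$ this follows from minimality, and for $m\le P$ it holds because the right-hand side is at least $1$. From \eqref{eq:claim} we obtain
$$\max_{j\in J}|\phi_j(n)-\phi_j(l)|\ge T^{-m}\ge\kappa T^{-P}|n-l|^{-1/|J|}.$$
This is \eqref{eq:main} with $c:=\kappa T^{-P}$.

Finally, the projection to the coordinates in $J$ is a scrambled Halton sequence of dimension $|J|$. Any $N$ consecutive points of it have separation at least $cN^{-1/|J|}$ by \eqref{eq:main}, and covering radius at most $BN^{-1/|J|}$ by \eqref{eq:cov}. Their mesh ratio is therefore at most $2B/c$.
\end{proof}

\section{Discussion and Further Research}\label{sec:disc}

Theorem \ref{thm:pos} gives optimal separation with respect to cubes. One cannot have this for boxes of all shapes at once, since every scrambled Halton sequence with $d\ge2$ satisfies
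$$\inf_{n\ne l}|n-l|\,|\phi_1(n)-\phi_1(l)|\,|\phi_2(n)-\phi_2(l)|=0.$$
Indeed, let $b=b_1$, take $r_0$ from Lemma \ref{lem:group} with $G=b_2$, and put $k=r_0+u$ for some $u\ge1$. The jump $\lambda=\rho_k(b^{k-1})-\rho_k(b^{k-1}-1)$ is not divisible by $b$. Lemma \ref{lem:small} with $y=1$ and Lemma \ref{lem:group} give $e\ge0$ and $0<|q|\le2^{-u}b^k$ with $qb_2^e\equiv\lambda\pmod{b^k}$. By Proposition \ref{prop}(b) and (c), the product above is at most $2^{1-u}$ for some pair with $n-l=qb_2^e$.

Several questions remain. Linear scramblings by triangular matrices \cite{Mat} are covered by Theorem \ref{thm:neg} when one of the matrices is banded, but we do not know whether general triangular matrices can make a Halton sequence quasi-uniform. The proof of Theorem \ref{thm:neg} passes to a limiting process and gives no rate of growth for the mesh ratio. Lastly, the sequence of Theorem \ref{thm:pos} can be computed digit by digit from \eqref{eq:rho} and \eqref{eq:target}, but our constant $c$ is extremely small. For applications it would be useful to find nested shifts with a moderate mesh ratio, starting with the bases $2$ and $3$.

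\end{document}
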